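\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\md}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\journal{\quad}

\begin{document}

\begin{frontmatter}
\title{Strong Unique Continuation for $p$-Harmonic Maps and $p$-Laplace Systems with Measurable Coefficients in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation for planar systems of $p$-Laplace type with any number of components, bounded measurable coefficients and a right-hand side of natural growth $|Du|^p$. For every $1<p<\infty$ we show that a nonconstant solution satisfies a doubling inequality, has no zero of infinite order, and has a nonzero gradient almost everywhere. H\"older continuity of the solution is assumed only if $p\le2$ and the right-hand side is present. The proof does not differentiate the system. It rests on the curvature of the plane spanned by the solution and its conjugate map, which has a sign up to an integrable error. We then obtain the strong unique continuation property for H\"older continuous $p$-harmonic maps from a surface into an arbitrary Riemannian manifold, even when the metric of the surface is only measurable.
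\end{abstract}

\begin{keyword}
Unique continuation \sep $p$-harmonic maps \sep $p$-Laplace system \sep measurable coefficients \sep doubling inequality.
\MSC[2020] 35B60 \sep 35J92 \sep 35J47 \sep 58E20.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper deals with unique continuation for the following quasilinear system in a connected open set $\Omega\subset\R^2$:
\begin{equation}\label{sys}
-\dv\big(|Du|^{p-2}A\nabla u^i\big)=f^i,\qquad i=1,\dots,N.
\end{equation}
Here $1<p<\infty$, the unknown is $u=(u^1,\dots,u^N)$, and $|Du|$ is the Frobenius norm of the $N\times2$ matrix with rows $\nabla u^i$. The real $2\times2$ matrix $A$ and the vector $f$ are measurable and satisfy, almost everywhere and for all $z\in\R^2$,
\begin{equation}\label{str}
Az\cdot z\ge\Lambda^{-1}|z|^2,\qquad |Az|\le\Lambda|z|,\qquad |f|\le K|Du|^p,
\end{equation}
with constants $\Lambda\ge1$ and $K\ge0$. The matrix $A$ need not be symmetric, and $A$ and $f$ may depend on $u$ and $Du$ in any way. The two main examples are the weighted $p$-Laplace system, for which $K=0$, and the equation of $p$-harmonic maps into a manifold, for which $f$ comes from the second fundamental form of the target. The question is whether a nonconstant solution can be constant on an open set, or can approach a constant at some point faster than every power of the distance.

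For $p=2$ the subject is classical. Linear scalar equations in the plane have the strong unique continuation property even with measurable coefficients; this goes back to Bers and Nirenberg \cite{BN}, and general lower order terms were treated by Alessandrini \cite{Al12}. For systems with principal part $\Delta$ there is the local expansion of Hartman and Wintner \cite{HW}, and unique continuation for harmonic maps between smooth manifolds was proved by Sampson \cite{Sa}.

When $p\ne2$, the equation degenerates exactly at the points in question. Unique continuation for the $p$-Laplacian is a well-known problem; see \cite{GM}, and the list \cite{Al20}, where it is posed in a weak form, a strong form and a Muckenhoupt form. For planar $p$-harmonic \emph{functions} it was solved by Bojarski and Iwaniec \cite{BI}, Alessandrini \cite{Al87} and Manfredi \cite{Ma}. The basic fact is that the complex gradient of such a function is quasiregular. Lipschitz coefficients and drifts were included by Alessandrini and Sigalotti \cite{AS} and by Guo and Kar \cite{GK}. Recently Mercuri \cite{Me1,Me2} added lower order terms to the planar $p$-Laplacian.

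These works concern a single equation, and they differentiate it, which is not possible for measurable $A$. There is a second obstacle when $N\ge2$. The complex gradient is then vector-valued, and vector-valued Beltrami systems do not have the unique continuation property in general \cite{IVV,CP}. Nor can one argue component by component, since the weight $|Du|^{p-2}$ may be very large or very small in comparison with $|\nabla u^i|^{p-2}$. For the planar $p$-Laplace system there are Jacobian estimates \cite{IKO} and fine regularity results \cite{BDN}. For $p$-harmonic maps between manifolds, the only unique continuation result that we know from the literature is for rotationally symmetric maps \cite{Le}.

We shall prove strong unique continuation for \eqref{sys}, \eqref{str} for all $p$ and $N$. By a weak solution we mean a map $u\in W^{1,p}_{\rm loc}(\Omega;\R^N)$ which satisfies \eqref{sys} in distributions. We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and
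\[
\osc_Bu=\esssup_{x,y\in B}|u(x)-u(y)|,\qquad p'=\frac p{p-1},\qquad q=\min\{p,p'\}\in(1,2].
\]
Our first result is the following.

\begin{thm}\label{thm1}
Let $1<p<\infty$, $N\ge1$, and let $u$ be a nonconstant weak solution of \eqref{sys}, \eqref{str} in a connected open set $\Omega\subset\R^2$. If $K>0$, assume that $u$ is locally H\"older continuous. Then for each compact set $E\subset\Omega$ there are positive constants $r_0$, $C$ and $d$ such that the following properties hold for all $x\in E$ and $0<r\le r_0$.
\begin{enumerate}
\item[(1)] Doubling:
\[
0<\osc_{B_{2r}(x)}u\le C\osc_{B_r(x)}u .
\]
\item[(2)] Reverse H\"older inequality:
\[
0<\Big(\fint_{B_r(x)}|Du|^p\,\md y\Big)^{1/p}\le C\fint_{B_r(x)}|Du|\,\md y .
\]
\item[(3)] Finite order of vanishing:
\[
\int_{B_r(x)}|u-c|^p\,\md y\ge C^{-1}r^d\qquad\text{for every }c\in\R^N .
\]
\end{enumerate}
Moreover, $Du\ne0$ almost everywhere in $\Omega$.
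\end{thm}

\begin{rem}
If $p>2$, every weak solution is H\"older continuous by Morrey's embedding. Thus the theorem has no regularity hypothesis when $p>2$ or $K=0$. Property (2) says that $|Du|$ is locally a Muckenhoupt $A_\infty$ weight. The local estimate behind the theorem, Proposition \ref{prodoub}, has constants independent of $N$.
\end{rem}

\begin{rem}
The restriction to two dimensions is necessary: in higher dimensions there are counterexamples with rough coefficients already for $N=1$ and $K=0$ \cite{Mi,Mar}. We study continuation from constants, and we make no claim about the difference of two nonconstant solutions. We also do not treat lower order terms of size $|u|^{p-1}$ or $|Du|^{p-1}$, so the scalar results of \cite{Me1,Me2} are not contained in ours.
\end{rem}

Let us explain the proof. Where the range of $u$ is small, testing with $u$ absorbs the term $|Du|^p$, as in \cite{HiW}. We read the result as an $L^1$ Hardy inequality. By duality of max-flow min-cut type (compare \cite{St}), it gives $f=-\dv G$ with the pointwise bound $|G|\le CK|u||Du|^{p-1}$. Hence $u$ has a conjugate map $v$, the analogue of the stream function of \cite{AL}.

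For a holomorphic function $u+iv$, the argument principle bounds the area covered near the origin by a boundary integral. We replace the argument of $u+iv$ by the connection form of the plane spanned by
\[
(u,a,0)\quad\text{and}\quad(v,0,b)\quad\text{in }\R^{N+2},\qquad a,b>0 .
\]
The curvature of a field of planes is a Jacobian, a fact used in \cite{MS,He}. Our main observation is that for $K=0$ this curvature is nonnegative, whatever the size of the weight $|Du|^{p-2}$, and is at least $c|Du|^p/(ab)$ where $|u|\le a$ and $|v|\le b$. For $K>0$ we modify the last two components so that the negative part of the curvature has an integral bounded independently of $a$ and $b$.

We then integrate over a curve of parameters $(a,b)$ adapted to $p$. This yields a $W^{1,q}$ bound for a double logarithm of the size of $(u,v)$. Double logarithmic bounds obtained from Jacobians are familiar from the theory of mappings of finite distortion \cite{MV,OZ}. In our setting the bound provides circles on which $(u,v)$ stays away from zero, and the doubling inequality follows.

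We turn to $p$-harmonic maps. Let $\Sigma$ be a connected smooth surface. Let $g$ be a metric on $\Sigma$ whose coefficients in each chart are measurable, locally bounded and locally uniformly positive definite. Let $\mathcal N$ be a $C^2$ submanifold of $\R^N$; by Nash's theorem this includes every smooth Riemannian manifold. A map $u\in W^{1,p}_{\rm loc}(\Sigma;\mathcal N)$ is weakly $p$-harmonic if
\begin{equation}\label{phm}
-\dv_g\big(|\md u|_g^{p-2}\md u\big)=|\md u|_g^{p-2}\operatorname{tr}_g\mathcal B(u)(\md u,\md u)
\end{equation}
in distributions. Here $\mathcal B$ is the second fundamental form of $\mathcal N$, with the sign for which the right-hand side equals $|\md u|_g^pu$ on the unit sphere.

\begin{thm}\label{thm2}
Let $1<p<\infty$, and let $u:\Sigma\to\mathcal N$ be a nonconstant weakly $p$-harmonic map. If $p\le2$, assume that $u$ is locally H\"older continuous. Then:
\begin{enumerate}
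\item[(1)] There is no point $x_0$ at which, in local coordinates, $|u(x)-u(x_0)|=O(|x-x_0|^j)$ for every $j$. In particular, $u$ is not constant on any nonempty open set.
\item[(2)] $\md u\ne0$ almost everywhere.
\item[(3)] Properties (1)--(3) of Theorem \ref{thm1} hold in local coordinates.
\end{enumerate}
\end{thm}

\begin{rem}
No assumption is made on the curvature of $\mathcal N$, on the size of the image, or on minimality. If $g$ is smooth, $\mathcal N$ is smooth and compact, and $1<p<2$, then an energy minimizing map is $C^1$ outside a discrete set \cite{HL}. The complement of this set is connected, so Theorem \ref{thm2} applies there.
\end{rem}

Section \ref{s2} contains the energy estimates and the construction of the conjugate map. The curvature inequality is derived in Section \ref{s3}, and it is used in Section \ref{s4} to prove the local doubling inequality. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s5} and \ref{s6}.

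\section{Energy estimates and the conjugate map}\label{s2}

In Sections \ref{s2}--\ref{s4} we work with a normalized solution. Fix $\gamma\in(0,1]$ and put
\begin{equation}\label{const}
\begin{gathered}
k=\max\Big\{p+1,\ 4+\frac1\gamma,\ \frac{q+1}{q-1}\Big\},\qquad
\delta=\min\Big\{\Big(\frac{\gamma}{2\Lambda^2k}\Big)^2,\ \frac{\gamma}{2pk}\Big\},\\
\varepsilon=\frac{k\delta}{\gamma},\qquad K_0=\frac{\delta}{8\Lambda^3}.
\end{gathered}
\end{equation}
We assume that $u\in W^{1,p}(B_8;\R^N)$ solves \eqref{sys}, \eqref{str} in $B_8$, that
\begin{equation}\label{norm}
|u|\le1,\qquad K\le K_0,
\end{equation}
and that
\begin{equation}\label{hol}
|u(x)-u(y)|\le|x-y|^\gamma\quad\text{for }x,y\in B_8,\qquad\text{if }K>0 .
\end{equation}
In these three sections, $C$ denotes a positive constant which depends only on $p$, $\Lambda$ and $\gamma$.

Set $w=|Du|^{p-2}$ where $Du\ne0$, and $w=0$ elsewhere. Any integrand with a factor $|Du|$ is understood to be zero where $Du=0$. For $z\in\R^2$ let $z^\perp=(-z_2,z_1)$. For an $m\times2$ matrix $X$ with rows $X^i$, let $\A X$ and $X^\perp$ be the matrices with rows $AX^i$ and $(X^i)^\perp$. The operator $\A$ commutes with left multiplication by $m\times m$ matrices. Hence, for symmetric $S\ge0$,
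\begin{equation}\label{pos}
SX:\A X=S^{1/2}X:\A(S^{1/2}X)\ge\Lambda^{-1}|S^{1/2}X|^2 .
\end{equation}
For two maps $U,V$ into $\R^m$ we use the Jacobian
\[
\{U,V\}=\partial_1U\cdot\partial_2V-\partial_2U\cdot\partial_1V=DU^\perp:DV .
\]

\subsection{Basic inequalities}

Since $f\in L^1(B_8)$, the identity
\begin{equation}\label{weak}
\int w\,\A Du:D\varphi\dx=\int f\cdot\varphi\dx
\end{equation}
extends by approximation to all bounded $\varphi\in W^{1,p}_0(B_8;\R^N)$. Take $\varphi=\phi u$, with $\phi\ge0$ bounded and in $W^{1,p}_0(B_8)$. As $K|u|\le1/(2\Lambda)$, we get
\begin{equation}\label{sub}
\frac1{\Lambda}\int\phi|Du|^p\dx+\int wA\nabla|u|^2\cdot\nabla\phi\dx\le0 .
\end{equation}
This gives the Hardy inequality
\begin{equation}\label{hardy}
\int\phi|Du|^p\dx\le2\Lambda^2\int|u||Du|^{p-1}|\nabla\phi|\dx .
\end{equation}
If $\phi$ is the $p$-th power of a cut-off function, Young's inequality yields
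\begin{equation}\label{cac}
\int_{B_r}|Du|^p\dx\le\frac C{(r'-r)^p}\int_{B_{r'}}|u|^p\dx,\qquad0<r<r'\le8 .
\end{equation}

A Sobolev function on a planar disc is absolutely continuous on almost every concentric circle, and we always use such circles. Let $m=\max_{\partial B_\rho}|u|$. In \eqref{sub} take $\phi=(|u|^2-m^2)_+$ on $B_\rho$, extended by zero. Both terms are nonnegative, so $Du=0$ a.e.\ on $\{\phi>0\}$. Therefore $\nabla\phi=0$ and $\phi=0$, that is,
\begin{equation}\label{max}
\esssup_{B_\rho}|u|\le\max_{\partial B_\rho}|u|\qquad\text{for a.e. }\rho\in(0,8).
\end{equation}

\subsection{The conjugate map}

Let $\varphi\in C_c^\infty(B_8;\R^N)$. By \eqref{hardy} with $\phi=|\varphi|$,
\[
\Big|\int f\cdot\varphi\dx\Big|\le2\Lambda^2K\int|D\varphi|\,|u||Du|^{p-1}\dx .
\]
Thus $D\varphi\mapsto\int f\cdot\varphi\dx$ is a well-defined linear functional, of norm at most $2\Lambda^2K$, on a subspace of the matrix-valued $L^1$ space of the finite measure $|u||Du|^{p-1}\dx$. The Hahn--Banach theorem provides a measurable $N\times2$ matrix $G$ with
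\begin{equation}\label{G}
\int f\cdot\varphi\dx=\int G:D\varphi\dx,\qquad|G|\le2\Lambda^2K|u||Du|^{p-1}.
\end{equation}
The rows of $w\A Du-G$ are divergence free and belong to $L^{p'}(B_8)$. Hence there is $v\in W^{1,p'}(B_8;\R^N)$ such that
\begin{equation}\label{conj}
Dv=(w\A Du-G)^\perp,\qquad|Dv|\le2\Lambda|Du|^{p-1}.
\end{equation}
We call $v$ a conjugate map. \emph{An arbitrary constant may be added to $v$, and no estimate below depends on this constant.}

\subsection{A weighted estimate for $K>0$}

In this subsection $K>0$. Define
\[
\xi(x)=\inf_{y\in B_8}\big(|u(y)|+|x-y|\big),\qquad\tau=\xi^k .
\]
The function $\xi$ is $1$-Lipschitz and $0\le\xi\le|u|\le1$. By \eqref{hol},
\[
|u(x)|\le|u(y)|+|x-y|^\gamma\le2\big(|u(y)|+|x-y|\big)^\gamma ,
\]
so $\xi\ge(|u|/2)^{1/\gamma}$. Since $(k-1)q\ge k+1$, it follows that
\begin{equation}\label{tau}
(|u|/2)^{k/\gamma}\le\tau\le|u|^k,\qquad|\nabla\tau|\le k|u|^{k-1},\qquad|\nabla\tau|^q\le k^q\tau|u| .
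\end{equation}
Our aim is to bound the integral of $|Du|^p/(|v|+\tau)$.

For $0<t\le1$ write $\langle y\rangle=(|y|^2+t^2)^{1/2}$, and let $P=u\otimes u/\langle u\rangle^2$, so that $0\le P\le I$. Test \eqref{weak} with $\eta\langle u\rangle^{-1/2}u$, where $\eta$ is a cut-off function equal to $1$ on $B_5$ and supported in $B_6$. We have
\[
D(\langle u\rangle^{-1/2}u)=\langle u\rangle^{-1/2}(I-\tfrac12P)Du,\qquad\langle u\rangle^{-1/2}|u|\le1 .
\]
So \eqref{pos} and \eqref{cac} give
\begin{equation}\label{half}
\int_{B_5}\langle u\rangle^{-1/2}|Du|^p\dx\le C\int_{B_6}\big(|Du|^{p-1}+|Du|^p\big)\dx\le C .
\end{equation}

Next put
\[
\hat u=\langle u\rangle^{-\varepsilon}u,\qquad
\hat v=\begin{cases}\langle v\rangle^{\delta-1}v&\text{if }|v|\le1,\\(1+t^2)^{(\delta-1)/2}\,v/|v|&\text{if }|v|\ge1 .\end{cases}
\]
Then $\hat u\in W^{1,p}$, $\hat v\in W^{1,p'}$, $|\hat v|\le1$, and $D\hat u=\langle u\rangle^{-\varepsilon}(I-\varepsilon P)Du$. On $\{|v|<1\}$ we have
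\[
D\hat v=\langle v\rangle^{\delta-1}S\,Dv,\qquad S=I-(1-\delta)\frac{v\otimes v}{\langle v\rangle^2},\qquad\delta I\le S\le I .
\]
Let $Y=S^{1/2}Du$, so that $|Du|\le\delta^{-1/2}|Y|$. By \eqref{const}, $\varepsilon\delta^{-1/2}\le1/(2\Lambda^2)$. Using \eqref{pos}, \eqref{G}, \eqref{conj} and $K\le K_0$, we find on $\{|v|<1\}$ that
\begin{align*}
\langle u\rangle^{\varepsilon}\langle v\rangle^{1-\delta}\{\hat u,\hat v\}
&=(I-\varepsilon P)Du:S(w\A Du-G)\\
&\ge\Lambda^{-1}w|Y|^2-\varepsilon\Lambda w|Du||Y|-2\Lambda^2K|Du|^p\\
&\ge\frac{w|Y|^2}{2\Lambda}-\frac\delta{4\Lambda}|Du|^p\ \ge\ \frac\delta{4\Lambda}|Du|^p .
\end{align*}
On $\{|v|\ge1\}$ we have $|D\hat v|\le|Dv|$, and so $|\{\hat u,\hat v\}|\le C\langle u\rangle^{-\varepsilon}|Du|^p$.

Now let $\eta$ be a cut-off function equal to $1$ on $B_4$ and supported in $B_5$. Since $\{\hat u,\eta\hat v\}$ has integral zero,
\[
\Big|\int\eta\{\hat u,\hat v\}\dx\Big|\le\int|\nabla\eta||\hat v||D\hat u|\dx\le C\int_{B_5}\big(1+\langle u\rangle^{-p\varepsilon}|Du|^p\big)\dx .
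\]
As $p\varepsilon\le1/2$, these estimates and \eqref{half} imply
\[
\int_{B_4\cap\{|v|<1\}}\langle u\rangle^{-\varepsilon}\langle v\rangle^{\delta-1}|Du|^p\dx\le C .
\]
We let $t\to0$ by monotone convergence. By \eqref{tau},
\[
|v|+\tau\ge|v|^{1-\delta}\tau^\delta\ge|v|^{1-\delta}(|u|/2)^\varepsilon .
\]
The set $\{|v|\ge1\}$ is handled by \eqref{cac}. We have proved the following.

\begin{pro}\label{prow}
Under \eqref{norm} and \eqref{hol}, there is $v\in W^{1,p'}(B_8;\R^N)$ satisfying \eqref{G} and \eqref{conj}. If $K>0$, there is a Lipschitz function $\tau$ satisfying \eqref{tau} such that, for every choice of the additive constant in $v$,
\begin{equation}\label{weight}
\int_{B_4}\frac{|Du|^p}{|v|+\tau}\dx\le C .
\end{equation}
\end{pro}

\section{The energy near the zeros of $(u,v)$}\label{s3}

The purpose of this section is to estimate the energy of $u$ on the sets
\[
Q(a,b)=\{x\in B_8:\ |u(x)|\le a,\ |v(x)|\le b\}.
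\]

\subsection{The curvature of a field of planes}

Let $a,b>0$, and consider maps into $\R^N\times\R\times\R$ of the form
\begin{equation}\label{form}
U=(U',\alpha,0)\in W^{1,p}(B_8),\quad V=(V',0,\beta)\in W^{1,p'}(B_8),\quad\alpha\ge a,\quad\beta\ge b .
\end{equation}
Let $\Delta$ be the area of the parallelogram spanned by $U$ and $V$. The distance from $U$ to the line $\R V$ is at least $\alpha$, and the distance from $V$ to $\R U$ is at least $\beta$. Hence
\begin{equation}\label{area}
\max\{\alpha|V|,\ \beta|U|\}\le\Delta\le|U||V| .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\operatorname{span}\{U,V\}$, and set
\[
\Theta=\frac{(\Pi DU)^\perp:\Pi DV}{\Delta}.
\]
Since $\Delta\ge ab$, we have $\Theta\in L^1(B_8)$.

\begin{lem}\label{lemframe}
Let $U,V$ be as in \eqref{form}. For every Lipschitz function $\eta$ with compact support in $B_8$ and every $\chi\in W^{1,1}(B_8)$ with $0\le\chi\le1$,
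\[
\Big|\int\eta\,\Theta\dx\Big|\le\int|\nabla\eta|\Big((1-\chi)\frac{|DU|}{|U|}+\chi\frac{|DV|}{|V|}+2|\nabla\chi|\Big)\dx .
\]
\end{lem}

\begin{proof}
Assume first that $U$ and $V$ are smooth. Let $(e_1,e_2)$ be the orthonormal frame obtained from $(U,V)$ by the Gram--Schmidt process. Then
\[
U=|U|e_1,\qquad V=|V|(\sin\vartheta\,e_1+\cos\vartheta\,e_2),\qquad|\vartheta|<\pi/2,
\]
and $\Delta=|U||V|\cos\vartheta$. The component of $\md e_1$ in the plane of the frame is parallel to $e_2$, and that of $\md e_2$ is parallel to $e_1$. Therefore $\{e_1,e_2\}=(\Pi De_1)^\perp:\Pi De_2$. Moreover,
\[
\Pi DU=|U|\,\Pi De_1,\qquad\Pi DV=|V|\big(\sin\vartheta\,\Pi De_1+\cos\vartheta\,\Pi De_2\big),
\]
and $X^\perp:X=0$ for every $X$. It follows that $\Theta=\{e_1,e_2\}$.

Introduce the rotated frame $e_1'=\cos\vartheta\,e_1-\sin\vartheta\,e_2$, $e_2'=V/|V|$, and the one-forms
\[
\omega_1=e_1\cdot\md e_2=-\frac{e_2\cdot\md U}{|U|},\qquad\omega_2=e_1'\cdot\md e_2'=\frac{e_1'\cdot\md V}{|V|}.
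\]
Direct differentiation gives
\begin{equation}\label{forms}
\md\omega_1=\Theta\,\md x_1\wedge\md x_2,\qquad\omega_2-\omega_1=\md\vartheta .
\end{equation}

In the general case we mollify $U$ and $V$ on a disc containing the support of $\eta$. This preserves \eqref{form}. Along a subsequence, the quantities $\Pi/\Delta$, $e_2/|U|$, $e_1'/|V|$ and $\vartheta$ converge boundedly almost everywhere, while $DU$ and $DV$ converge in $L^p$ and $L^{p'}$. Hence $\Theta$, $\omega_1$ and $\omega_2$ converge in $L^1$. Thus \eqref{forms} holds in distributions, and $\vartheta$ is a bounded $W^{1,1}$ function on this disc.

Finally, consider
\[
\omega=\omega_1+\md(\chi\vartheta)=(1-\chi)\omega_1+\chi\omega_2+\vartheta\,\md\chi .
\]
Then $\int\eta\,\Theta\dx=-\int\md\eta\wedge\omega$. The lemma follows from the bounds $|\omega_1|\le|DU|/|U|$, $|\omega_2|\le|DV|/|V|$ and $|\vartheta|\le2$.
\end{proof}

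\subsection{Lower bounds for the curvature}

Let $0<a\le1$ and $b>0$. We apply Lemma \ref{lemframe} to
\[
U=(u,\ a+\sigma,\ 0),\qquad V=(v,\ 0,\ b+\tau).
\]
If $K>0$, then $\sigma=|u|^2/4$ and $\tau$ is given by Proposition \ref{prow}. If $K=0$, we take $\sigma=\tau=0$. In both cases
\begin{equation}\label{UV}
\frac{|DU|}{|U|}\le\frac{C|Du|}{a+|u|},\qquad\frac{|DV|}{|V|}\le C\,\frac{|Du|^{p-1}+|u|^{k-1}}{b+|v|}.
\end{equation}

By \eqref{conj},
\[
DV=(w\A DU-F-T)^\perp .
\]
Here $F$ has rows $G^1,\dots,G^N,\ wA\nabla\sigma,\ 0$, and the only nonzero row of $T$ is the last one, which is $(\nabla\tau)^\perp$. Put $X=\Pi DU$. Then $|X|\le2|Du|$, and \eqref{pos} with $S=\Pi$ gives
\begin{equation}\label{low1}
\Delta\,\Theta=X:(w\A DU-F-T)\ge\Lambda^{-1}w|X|^2-|X||F|-|X||\nabla\tau| .
\end{equation}
If $K=0$, the last two terms vanish.

Suppose that $K>0$. Since $|F|\le C|u||Du|^{p-1}$,
\[
|X||F|\le\frac{w|X|^2}{4\Lambda}+C|u|^2|Du|^p .
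\]
We claim that also
\[
|X||\nabla\tau|\le\frac{w|X|^2}{4\Lambda}+C|\nabla\tau|^q\big(1+|Du|^p\big).
\]
For $p\ge2$ this follows from Young's inequality with exponents $p$ and $p'=q$, because $|X|^p\le2^{p-2}w|X|^2$. For $p<2$, Cauchy's inequality leaves the remainder $\Lambda|Du|^{2-p}|\nabla\tau|^2$, and we use $|\nabla\tau|\le k$ and $|Du|^{2-p}\le1+|Du|^p$.

By \eqref{area}, we have $\Delta\ge|u|^2(|v|+\tau)/8$ and $\Delta\ge\tau|u|$. Dividing \eqref{low1} by $\Delta$ and using \eqref{tau}, we obtain
\begin{equation}\label{low2}
\Theta\ge\frac{w|X|^2}{2\Lambda\Delta}-\mathcal R,\qquad
\mathcal R=C\Big(\frac{|Du|^p}{|v|+\tau}+1+|Du|^p\Big).
\end{equation}
For $K=0$ this holds with $\mathcal R=0$. In either case, \eqref{cac} and \eqref{weight} show that
\begin{equation}\label{R}
\int_{B_4}\mathcal R\dx\le C,\qquad\text{independently of }a\text{ and }b .
\end{equation}

It remains to bound the positive term in \eqref{low2} from below on $Q(a,b)$. If $K>0$, assume that $a^k\le b$. On $Q(a,b)$ we then have $\tau\le b$, hence $|U|\le3a$, $|V|\le3b$ and $\Delta\le9ab$. Fix $j\in\{1,2\}$, and write
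\[
\Pi\partial_jU=\partial_jU-\lambda_1U-\lambda_2V,\qquad n_j=|\Pi\partial_jU| .
\]
The last two components give $|\lambda_2|b\le n_j$ and $|\lambda_1|a\le n_j+|\partial_j\sigma|$. The first $N$ components then give
\[
|\partial_ju|\le n_j+|\lambda_1|a+|\lambda_2|b\le3n_j+\tfrac12|\partial_ju| .
\]
Thus $|Du|\le6|X|$ on $Q(a,b)$, and $w|X|^2/\Delta\ge|Du|^p/(324\,ab)$ there.

Lemma \ref{lemframe}, together with \eqref{UV}, \eqref{low2} and \eqref{R}, now yields the main inequality of the paper.

\begin{pro}\label{prokey}
Assume \eqref{norm} and \eqref{hol}. Let $0<a\le1$ and $b>0$, with $a^k\le b$ if $K>0$. Let $\eta$ be Lipschitz, with $0\le\eta\le1$ and $\eta=0$ outside $B_4$. Let $\chi\in W^{1,1}(B_8)$, with $0\le\chi\le1$. Then
\begin{equation}\label{key}
\frac1{ab}\int_{Q(a,b)}\eta|Du|^p\dx\le C+C\int|\nabla\eta|\,\Gamma\dx,
\end{equation}
where
\[
\Gamma=(1-\chi)\frac{|Du|}{a+|u|}+\chi\,\frac{|Du|^{p-1}+|u|^{k-1}}{b+|v|}+|\nabla\chi| .
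\]
\end{pro}

\section{The local doubling inequality}\label{s4}

We shall use Proposition \ref{prokey} twice. The first application produces circles on which $(u,v)$ does not vanish. In the second, $\nabla\eta$ is placed on these circles.

\subsection{A double logarithmic estimate}

For $s\ge1$ define
\[
a(s)=e^{-s},\qquad b(s)=s^{p-2}e^{-(p-1)s}.
\]
The quotient $-b'/b=p-1-(p-2)/s$ lies between $1$ and $p-1$, so $b$ decreases strictly to zero. Since $k\ge p+1$ and $s^{p-2}\ge e^{-s}$,
\begin{equation}\label{ab}
a(s)^k\le a(s)^{k-1}\le b(s).
\end{equation}
We measure the smallness of $u$ and $v$ by the following functions, with values in $[1,\infty]$:
\[
\ell_u=a^{-1}\big(\min\{|u|,a(1)\}\big),\qquad\ell_v=b^{-1}\big(\min\{|v|,b(1)\}\big),\qquad\ell=\min\{\ell_u,\ell_v\}.
\]
Here $a^{-1}$ and $b^{-1}$ are the inverse functions. For $s>1$ we have $\{\ell\ge s\}=Q(a(s),b(s))$.

A superscript $s$ will denote truncation at height $s$; for example, $\ell^s=\min\{\ell,s\}$. The functions $\ell_u^s$ and $\ell_v^s$ are Lipschitz functions of $|u|$ and $|v|$, respectively. They satisfy
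\begin{equation}\label{ell}
\begin{aligned}
&a(s)+|u|\ge a(\ell_u^s),&\qquad&|\nabla\ell_u^s|\le\frac{|Du|}{a(\ell_u^s)},\\
&b(s)+|v|\ge b(\ell_v^s),&&|\nabla\ell_v^s|\le\frac{C|Du|^{p-1}}{b(\ell_v^s)} .
\end{aligned}
\end{equation}
Set $g_s=|Du|/(\ell^sa(\ell^s))$. The factor $s^{p-2}$ in $b(s)$ was chosen so that
\begin{equation}\label{gs}
\frac{|Du|}{a(\ell^s)}=\ell^sg_s,\qquad\frac{|Du|^{p-1}}{b(\ell^s)}=\ell^sg_s^{p-1},\qquad\frac{|Du|^p}{a(\ell^s)b(\ell^s)}=(\ell^s)^2g_s^p .
\end{equation}

Fix $s>1$. In \eqref{key} take $a=a(s)$, $b=b(s)$ and
\[
\chi=\min\{1,(\ell_u^s-\ell_v^s)_+\}.
\]
On $\{\chi<1\}$ we have $\ell_u^s\le\ell^s+1$. On $\{\chi>0\}$ we have $\ell_v^s=\ell^s$ and $|u|\le a(\ell^s)$, so that $|u|^{k-1}\le b(\ell^s)$ by \eqref{ab}. Also, $\nabla\chi=0$ a.e.\ outside $\{0<\chi<1\}$. Hence \eqref{ell} and \eqref{gs} give
\[
\Gamma\le C+C\ell^s\big(g_s+g_s^{p-1}\big).
\]
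Let $\zeta$ be a cut-off function equal to $1$ on $B_3$ and supported in $B_4$. Let $\nu=\max\{p,p'\}$ and $\eta=\zeta^\nu$. After division by $s^2$, inequality \eqref{key} becomes
\begin{equation}\label{level}
\int_{\{\ell\ge s\}}\zeta^\nu g_s^p\dx\le\frac C{s^2}+C\int\zeta^{\nu-1}\frac{\ell^s}{s^2}\big(g_s+g_s^{p-1}\big)\dx .
\end{equation}

We integrate \eqref{level} over $1<s<J$, where $J\ge2$. Fix a point, and let $t$ be the value of $\ell^J$ there. For $1<s\le t$ we have $\ell^s=s$ and $g_s=(t/s)e^{s-t}g_J$. Since $1\le t/s\le1+t-s$, this implies
\[
e^{-(t-s)}g_J\le g_s\le2e^{-(t-s)/2}g_J .
\]
For $t\le s\le J$ we have $\ell^s=t$ and $g_s=g_J$, and $t\int_t^\infty s^{-2}\,\md s=1$. Consequently,
\[
\int_1^J\frac{\ell^s}{s^2}\big(g_s+g_s^{p-1}\big)\,\md s\le C\big(g_J+g_J^{p-1}\big),
\qquad
g_J^p\le C\int_1^tg_s^p\,\md s\quad\text{if }t\ge2 .
\]
Where $t<2$, we have $g_J\le e^2|Du|$, and we use \eqref{cac}. Fubini's theorem now gives
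\[
\int\zeta^\nu g_J^p\dx\le C+C\int\zeta^{\nu-1}\big(g_J+g_J^{p-1}\big)\dx .
\]
The left-hand side is finite, because $g_J\le e^J|Du|$. As $\nu\ge p$ and $\nu\ge p'$, Young's inequality allows us to absorb the last integral. Hence $\int_{B_3}g_J^p\dx\le C$.

Finally, \eqref{ell} and \eqref{gs} show that $|\nabla\log\ell^J|\le C(g_J+g_J^{p-1})$ almost everywhere. Since $(g_J+g_J^{p-1})^q\le C(1+g_J^p)$, we arrive at
\begin{equation}\label{loglog}
\int_{B_3}|\nabla\log\ell^J|^q\dx\le C\qquad\text{for all }J\ge2 .
\end{equation}

\subsection{A uniform bound on the sets $Q(a,b)$}

Assume in addition that
\begin{equation}\label{nondeg}
\esssup_{B_1}|u|\ge\mu/2\qquad\text{for some }\mu\in(0,1].
\end{equation}
We write $C_\mu$ for constants which depend only on $p$, $\Lambda$, $\gamma$ and $\mu$.

Put $L=\log(2e/\mu)$. By \eqref{max}, almost every circle $\partial B_\rho$ with $2<\rho<3$ contains a point where $\ell\le L$. By \eqref{loglog} and Chebyshev's inequality, there is a constant $C_1$, independent of $J$, such that the radii $\rho\in(2,3)$ with
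\[
\int_{\partial B_\rho}|\nabla\log\ell^J|\le C_1
\]
form a set $\mathcal G$ of measure at least $1/2$. Choose $J=2e^{C_1}L$. For a.e.\ $\rho\in\mathcal G$ we have $\ell^J\le e^{C_1}L<J$ on $\partial B_\rho$, and thus $\ell\le e^{C_1}L$ there. This means that
\[
\max\{|u|,|v|\}\ge\mu_1:=\min\{a(e^{C_1}L),\ b(e^{C_1}L)\}\qquad\text{on }\partial B_\rho .
\]

Now apply \eqref{key} with
\[
\eta(x)=\frac{|\mathcal G\cap(|x|,\infty)|}{|\mathcal G|},\qquad\chi=\min\{1,(2-2|u|/\mu_1)_+\}.
\]
Then $\eta=1$ on $B_2$, $|\nabla\eta|\le2$, and $\nabla\eta(x)=0$ for a.e.\ $x$ with $|x|\notin\mathcal G$. Where $\chi<1$, we have $|u|>\mu_1/2$. At almost every point where $\chi>0$ and $\nabla\eta\ne0$, we have $|u|<\mu_1$ and therefore $|v|\ge\mu_1$. Thus
\[
|\nabla\eta|\,\Gamma\le C\mu_1^{-1}\big(1+|Du|+|Du|^{p-1}\big)
\]
for all $a$ and $b$. In view of \eqref{cac},
\begin{equation}\label{box}
\int_{B_2\cap Q(a,b)}|Du|^p\dx\le C_\mu\,ab
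\end{equation}
for all $0<a\le1$ and $b>0$, subject only to $a^k\le b$ when $K>0$.

\subsection{Doubling}

We now replace the assumptions $|u|\le1$ and \eqref{nondeg} by
\[
\osc_{B_8}u\le1,\qquad\osc_{B_1}u\ge\mu .
\]
Fix $0<r\le1/4$, and subtract from $u$ its mean value over $B_{2r}$. The resulting solution satisfies \eqref{norm}, \eqref{hol} and \eqref{nondeg}. Let $v$ be a conjugate map of it with mean value zero over $B_r$. Set
\[
m_1=\osc_{B_{2r}}u,\qquad m_2=\esssup_{B_{4r}}|u|,\qquad
h=\max\big\{|u|,\ (r^{p-2}|v|)^{1/(p-1)}\big\}.
\]
Note that $\{h\le a\}=Q(a,r^{2-p}a^{p-1})$.

Let $0<a\le m_2/2$. We check that $a^k\le r^{2-p}a^{p-1}$ if $K>0$. This is clear for $p\ge2$. For $p<2$ we use $a\le1/2$ and $a\le(8r)^\gamma$, which give
\[
a^{k-p+1}\le a^{3+1/\gamma}\le r\le r^{2-p}.
\]
Hence \eqref{box} applies, and
\begin{equation}\label{boxr}
\int_{B_{8r}\cap\{h\le a\}}|Du|^p\dx\le C_\mu r^{2-p}a^p,\qquad0<a\le m_2/2 .
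\end{equation}

We have $|u|\le m_1$ on $B_{2r}$. Poincar\'e's inequality, \eqref{conj} and \eqref{cac} yield
\[
\fint_{B_r}|v|\dx\le Cr\fint_{B_r}|Du|^{p-1}\dx\le Cr^{2-p}m_1^{p-1}.
\]
So there is a constant $C_2$ such that $h\le C_2m_1$ on at least half of $B_r$. Take any $a_0>C_2m_1$. We claim that $m_2\le C_\mu a_0$. We may assume that $a_0<m_2/2$, and we define
\[
H=\log\frac{m_2}{2a_0},\qquad\phi=\min\Big\{H,\ \log_+\frac h{a_0}\Big\}.
\]
Then $\phi\in W^{1,q}(B_{8r})$, and $\phi=0$ on at least half of $B_r$. Its gradient vanishes a.e.\ outside $\{a_0<h<m_2/2\}$, and on this set
\[
r|\nabla\phi|\le C\Big(\frac{r|Du|}h+\Big(\frac{r|Du|}h\Big)^{p-1}\Big).
\]
The same set is covered by at most $H+1$ sets $\{a/e<h\le a\}$ with $a\le m_2/2$. By \eqref{boxr}, the integral of $(r|Du|/h)^p$ over the intersection of each of them with $B_{8r}$ is at most $C_\mu r^2$. Therefore
\[
\fint_{B_{8r}}(r|\nabla\phi|)^q\dx\le C_\mu(1+H).
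\]
Since $\phi$ vanishes on a fixed fraction of $B_{8r}$, Poincar\'e's inequality gives
\begin{equation}\label{phi}
\fint_{B_{8r}}\big(\phi+r|\nabla\phi|\big)\dx\le C_\mu(1+H)^{1/q}.
\end{equation}

On the other hand, by \eqref{max}, almost every circle $\partial B_\rho$ with $4r<\rho<8r$ contains a point where $|u|\ge m_2$. At such a point $\phi=H$. Consequently,
\[
H\le\fint_{\partial B_\rho}\phi+\int_{\partial B_\rho}|\nabla\phi| .
\]
Averaging over $\rho$ and using \eqref{phi}, we get $H\le C_\mu(1+H)^{1/q}$. As $q>1$, it follows that $H\le C_\mu$, which is the claim.

We let $a_0\downarrow C_2m_1$ and recall that $\osc_{B_{4r}}u\le2m_2$. Renaming $2r$ as $r$, we obtain the result of this section.

\begin{pro}\label{prodoub}
Let $u\in W^{1,p}(B_8;\R^N)$ solve \eqref{sys}, \eqref{str} in $B_8$ with $K\le K_0$, and assume \eqref{hol}. If $\osc_{B_8}u\le1$ and $\osc_{B_1}u\ge\mu>0$, then
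\[
\osc_{B_{2r}}u\le C_\mu\osc_{B_r}u\qquad\text{for all }0<r\le1/2,
\]
where $C_\mu$ depends only on $p$, $\Lambda$, $\gamma$ and $\mu$.
\end{pro}

\section{Proof of Theorem \ref{thm1}}\label{s5}

We first observe that $u$ is locally bounded also when $K=0$. Indeed, on almost every small circle about a given point, $|u|$ is bounded by some number $m$. Test the $i$-th equation with $(\pm u^i-m)_+$ on the enclosed disc, which is allowed because $f=0$. This shows that $\nabla u^i=0$ a.e.\ on the part of the disc where $|u^i|>m$. Hence $|u^i|\le m$ in the disc.

Let $E\subset\Omega$ be compact, and let $E'\subset\Omega$ be a compact neighborhood of $E$. Choose $R>0$ so that $B_{8R}(x)\subset E'$ for all $x\in E$. If $K=0$, put $\gamma=1$ and $M=1+\osc_{E'}u$. If $K>0$, choose $\gamma\in(0,1]$ and $M_0>0$ with $|u(x)-u(y)|\le M_0|x-y|^\gamma$ on $E'$. In this case put $M=M_0(16R)^\gamma$, and decrease $R$ until $KM\le K_0$.

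For $x\in E$, the map $y\mapsto u(x+Ry)/M$ solves a system of the form \eqref{sys}, \eqref{str} in $B_8$, with the same $\Lambda$ and with $KM$ in place of $K$. It satisfies \eqref{hol}, and its oscillation is at most $1$. By Proposition \ref{prodoub}, for each $\mu>0$ there is $C$ such that, for all $x\in E$,
\begin{equation}\label{impl}
\osc_{B_R(x)}u\ge\mu\quad\Longrightarrow\quad\osc_{B_{2r}(x)}u\le C\osc_{B_r(x)}u\quad\text{for }0<r\le R/2 .
\end{equation}

Let $O$ be the open set of points near which $u$ is constant. Suppose that $x_j\in O$ and $x_j\to x_\infty\in\Omega$, and take $E=\{x_j\}_j\cup\{x_\infty\}$. The oscillation of $u$ vanishes on small discs about $x_j$. Iterating \eqref{impl}, we see that it must vanish on $B_R(x_j)$. For large $j$ this disc contains $x_\infty$. Thus $O$ is closed in $\Omega$. Since $\Omega$ is connected and $u$ is not constant, $O$ is empty.

Return to an arbitrary compact set $E$, and cover it by finitely many discs of radius $R/2$ centered in $E$. The oscillation of $u$ on each of them is positive, and every $B_R(x)$ with $x\in E$ contains one of them. Hence $\inf_{x\in E}\osc_{B_R(x)}u>0$. Property (1), with $r_0=R/2$, now follows from \eqref{impl}. By iteration, there is $d_1>0$ such that
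\begin{equation}\label{poly}
\osc_{B_r(x)}u\ge C^{-1}r^{d_1}\qquad\text{for }x\in E,\ 0<r\le R .
\end{equation}

To prove (2) and (3), fix $x\in E$ and $0<r\le R/2$. After rescaling, \eqref{cac} and \eqref{max} apply to $u-c$ whenever $c$ lies in the closed convex hull of the essential range of $u$ on $B_{8R}(x)$. For a.e.\ $\rho\in(r/2,r)$ we may take $c$ to be a value of $u$ on $\partial B_\rho(x)$. Then \eqref{max} gives $\osc_{B_{r/2}(x)}u\le2\int_{\partial B_\rho(x)}|Du|$. Averaging in $\rho$, we find that
\begin{equation}\label{oscgrad}
\osc_{B_{r/2}(x)}u\le Cr\fint_{B_r(x)}|Du|\,\md y .
\end{equation}
From \eqref{cac}, property (1) and \eqref{oscgrad},
\[
\Big(\fint_{B_r(x)}|Du|^p\,\md y\Big)^{1/p}\le\frac Cr\osc_{B_{2r}(x)}u\le\frac Cr\osc_{B_{r/2}(x)}u\le C\fint_{B_r(x)}|Du|\,\md y .
\]
The oscillations here are positive, so (2) holds.

In (3) we may assume that $c$ lies in the closed convex hull of the essential range of $u$ on $B_r(x)$, because projecting $c$ onto this hull does not increase $|u-c|$. Then \eqref{cac}, \eqref{oscgrad} and \eqref{poly} give
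\[
\int_{B_r(x)}|u-c|^p\,\md y\ge\frac{r^p}C\int_{B_{r/2}(x)}|Du|^p\,\md y\ge\frac{r^2}C\Big(\osc_{B_{r/4}(x)}u\Big)^p\ge\frac{r^{2+pd_1}}C .
\]

Finally, let $Z=\{Du=0\}$. By (2) and H\"older's inequality,
\[
1\le C\Big(\frac{|B_r(x)\setminus Z|}{|B_r(x)|}\Big)^{1/p'}\qquad\text{for }0<r\le r_0 .
\]
Thus $Z$ has no density point in $\Omega$, and $|Z|=0$. Theorem \ref{thm1} is proved.

\section{Unique continuation for $p$-harmonic maps from surfaces}\label{s6}

We now deduce Theorem \ref{thm2}. The map $u$ is locally H\"older continuous, by hypothesis if $p\le2$ and by Morrey's embedding if $p>2$. Let $D$ be a coordinate disc which is relatively compact in a chart. On $D$, equation \eqref{phm} takes the form \eqref{sys} with
\[
A=\sqrt{\det g}\,\Big(\frac{|\md u|_g}{|Du|}\Big)^{p-2}g^{-1},\qquad
f=\sqrt{\det g}\,|\md u|_g^{p-2}\sum_{i,j=1}^2g^{ij}\,\mathcal B(u)(\partial_iu,\partial_ju)
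\]
where $Du\ne0$, and with $A=I$, $f=0$ elsewhere. The metric $g$ is uniformly comparable with the Euclidean metric on $D$, and $\mathcal B$ is bounded on the compact set $u(\overline D)\subset\mathcal N$. Hence \eqref{str} holds on $D$ with some $\Lambda$ and $K$.

By Theorem \ref{thm1}, if $u$ is constant on a nonempty open subset of $D$, then it is constant on $D$. So the set of points of $\Sigma$ near which $u$ is constant is open and closed. It is empty, because $\Sigma$ is connected and $u$ is not constant. Theorem \ref{thm1} therefore applies on every such disc $D$, and this gives assertions (2) and (3) of Theorem \ref{thm2}. Assertion (1) follows from property (3) of Theorem \ref{thm1} with $c=u(x_0)$. The proof of Theorem \ref{thm2} is complete.

\end{document}
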